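\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\chat}{\widehat{\CC}}
\newcommand{\barHs}{\bar{\mathbb H}^3}
\newcommand{\calC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\del}{\partial}
\newcommand{\zbar}{{\bar z}}
\newcommand{\sltc}{\mathfrak{sl}_2(\mathbb C)}
\newcommand{\Ep}{\operatorname{Ep}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{\bf \Large A short proof of the $L^2$-bounds for drilling short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bridgeman and Bromberg showed that drilling short geodesics from a conformally compact hyperbolic 3-manifold with incompressible boundary moves the projective boundary, in the $L^2$-norm, by at most a universal multiple of the square root of the drilled length. We give a short proof of this bound and of its infinitesimal version. The estimate on the ends is reduced to integration by parts on a closed surface. The bound on the Schwarzian of a cone-manifold comes from an area theorem, which gives the classical Nehari constant $3/2$ whenever the cone angles are at most $2\pi$.
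\end{abstract}

\section{Introduction}
Let $M$ be a conformally compact hyperbolic 3-manifold and $\calC$ a collection of disjoint simple closed geodesics in $M$. The complement of $\calC$ carries a unique geometrically finite hyperbolic structure $\hat M$ with the same conformal boundary as $M$. When the geodesics are short, $M$ and $\hat M$ are joined by a path of hyperbolic cone-manifolds. The theory of such paths is due to Hodgson and Kerckhoff \cite{HK1,HK2} in finite volume and to Bromberg \cite{Brm,Bro} in infinite volume.

The projective boundaries of $M$ and $\hat M$ differ by a holomorphic quadratic differential, their {\em Schwarzian derivative}. Bromberg \cite{Bro} bounded its $L^\infty$-norm, with a constant that depends on the injectivity radius of the boundary. Bridgeman and Bromberg \cite{BB1} then bounded its $L^2$-norm with a universal constant, a result that is used in \cite{BBB} to study the Weil-Petersson gradient flow of renormalized volume. In this paper we give a short proof of their theorem.

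Our setting is as follows. The manifold $M$ is orientable and has incompressible boundary, $X$ is its conformal boundary, and $L_\calC$ is the total length of $\calC$ in $M$. The {\em cone deformation} of $M = M_{2\pi}$ is the family of cone-manifolds $M_t$ with cone locus $\calC$, cone angle $t$ and conformal boundary $X$. We write $\Sigma_t$ for the projective boundary of $M_t$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Bro}}]\label{exists}
There is a universal $L_0>0$ such that, if each geodesic in $\calC$ has length at most $L_0$, then $M_t$ is defined for all $t\in[0,2\pi]$ and $M_0=\hat M$. The path $\Sigma_t$ is continuous on $[0,2\pi]$ and smooth for $t>0$.
\end{theorem}

The derivative of $\Sigma_t$ is a holomorphic quadratic differential $\Phi_t$ on $X$. We measure it with the hyperbolic metric on $X$.

\begin{theorem}[Bridgeman-Bromberg]\label{inf}
There is a universal constant $c_{\rm drill}$ such that along the deformation of Theorem \ref{exists}
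$$\|\Phi_t\|_2\le c_{\rm drill}\sqrt{L_\calC}.$$
\end{theorem}

Integrating in $t$ gives the bound for drilling.

\begin{theorem}[Bridgeman-Bromberg]\label{drill}
Let $M$ be a conformally compact hyperbolic 3-manifold with incompressible boundary, and let $\calC$ be a collection of simple closed geodesics, each of length at most $L_0$. Then the Schwarzian derivative $\Phi$ between the projective boundaries of $M$ and $\hat M$ satisfies
$$\|\Phi\|_2\le 2\pi c_{\rm drill}\sqrt{L_\calC}.$$
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{BB1}. Incompressibility is a hypothesis there as well: it is stated in the abstract and used in Section 3 of that paper, although it is not repeated in the two statements.

\medskip

We now outline the proof. Its starting point and its division into two steps are those of \cite{BB1}. By the work of Hodgson, Kerckhoff and Bromberg, the derivative of $M_t$ is represented by a closed 1-form $\omega_t$ with values in a flat bundle, whose $L^2$-norm away from the cone locus is $O(\sqrt{L_\calC})$. This estimate (Theorem \ref{input}) and Theorem \ref{exists} are all that we take from the analysis of cone-manifolds.

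The first step is to bound $\Phi_t$ by $\omega_t$ on an end. In \cite{BB1} this is done by comparing the harmonic form $\omega_t$ with a model form, showing that the model is asymptotically harmonic, and applying the inflexibility theorem of Brock and Bromberg \cite{BrB}. We use only that $\omega_t$ is closed. In a suitable frame, integration by parts shows that any closed form in its cohomology class controls $\Phi_t$ on a single surface parallel to the boundary.

The second step is to bound the Schwarzian of $\Sigma_t$ itself, which governs the size of the end. In \cite{BB1} this is done through the average bending of the convex core, using estimates on tubes, Thurston's parameterization of projective structures and a compactness argument. We instead adapt the classical proof of the Kraus-Nehari bound \cite{Kra,Neh}. The developing map of the boundary need not be univalent. However, the shortest geodesics from a point at infinity define a metric on the boundary that has nonpositive curvature and at most Euclidean area, and this is enough for the area theorem. The resulting constant is $3/2$, and there is no hypothesis on the length of the cone locus or on its tubes.

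Several of our tools are borrowed. The surfaces in Section \ref{ends} and the formula for their metrics are Epstein's \cite{Eps}. The convexity argument that embeds them is Bromberg's \cite[Lemma 3.3, Propositions 6.4 and 6.5]{Bro}, as is the form $\omega_\Phi$ below. We include the short derivations. The identity \eqref{bochner} is the standard Bochner formula, and the last step of Section \ref{nehari_sec} is modeled on the classical extremal property of horizontal slit maps.

\section{Background}
Throughout, $\bar N$ is a compact 3-manifold whose boundary components have genus at least two, and $\calC$ is a link in its interior. A {\em hyperbolic cone-manifold} $M$ is a complete metric on the interior that is hyperbolic off $\calC$ and, near each component of $\calC$, has the form $ds^2+\sinh^2 s\,d\theta^2+\cosh^2 s\,dl^2$ with $\theta$ taken modulo the cone angle. It is {\em conformally compact} if its charts extend to the boundary as charts in $\barHs=\mathbb H^3\cup\chat$. The boundary then has a projective structure $\Sigma$ with underlying Riemann surface $X$, which may be disconnected. We use upper half space coordinates $(w,h)\in\CC\times\R^+$.

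The space of directions at a point of $\calC$ is the spherical suspension of a circle whose length is the cone angle. Its two poles are the directions along $\calC$, and every direction is within $\pi/2$ of a pole. If the angle is less than $2\pi$, the poles are the only two directions at distance $\pi$. So a shortest path between smooth points never meets a component of angle less than $2\pi$.

\subsection{Projective structures and flat $\sltc$-bundles}
In a projective chart $z$, write the hyperbolic metric on $X$ as $\rho|dz|^2$ with $\rho=e^{2\varphi}$. Then
$$\varphi_{z\zbar}=\rho/4 \qquad\mbox{and}\qquad q=2(\varphi_{zz}-\varphi_z^2),$$
where $q\,dz^2$ is the Schwarzian derivative between $\Sigma$ and the Fuchsian structure on $X$. We set $\|\Sigma\|_\infty=\sup |q|/\rho$. The $L^2$-norm of a tensor on $X$ is taken in the hyperbolic metric. Thus $\|\phi\|_2^2=\int_X|\phi|^2/\rho$ for a quadratic differential and $\|b\|_2^2=\int_X|b|^2\rho$ for a function or a Beltrami differential. Here and below we omit the Euclidean area element.

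Let $E$ be the flat bundle over $\bar N-\calC$ whose fiber in a chart is the space $\sltc$ of vector fields $\tau=(a+bw+cw^2)\del_w$. Such a field extends to a Killing field on $\mathbb H^3$, whose value at $p=(0,h)$ has
\begin{equation}\label{killing}
\mbox{horizontal part } a-h^2\bar c \quad\mbox{and vertical part } h\Re b.
\end{equation}
The usual norm on the fiber over $p$ is therefore
\begin{equation}\label{norm}
|\tau|^2=|\tau(p)|^2+|(i\tau)(p)|^2=2h^{-2}|a|^2+|b|^2+2h^2|c|^2.
\end{equation}

For a path of cone-manifolds, the derivative of the holonomy is a class in $H^1(M-\calC;E)$. Suppose that $X$ is fixed along the path and that the projective boundary has derivative $\Phi=\phi\,dz^2$. Then the restriction of this class to $X$ is represented by
$$\omega_\Phi=\tfrac12\phi(z)\,(w-z)^2\del_w\,dz$$
(see \cite[Section 2]{Bro}). Indeed, the derivative of the holomorphic developing maps is a vector field $v(z)\del_z$ on the universal cover with $v'''=\phi$. The section $\left(v+v'(w-z)+\frac12v''(w-z)^2\right)\del_w$ fails to be equivariant by exactly the derivative of the holonomy, and its differential is $\omega_\Phi$.

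\subsection{Hyperbolic metrics on ends}\label{ends}
To each point $z$ of a projective chart we attach the M\"obius coordinate $W$ on $\chat$ given by
$$\frac1W=\frac1{w-z}-\varphi_z(z).$$
It is characterized by three properties at $w=z$: it vanishes, it has derivative $1$, and the density of the hyperbolic metric in this coordinate has a critical point. A change of projective chart $z\mapsto z'$ therefore multiplies $W$ by $dz'/dz$. Differentiating with $w$ fixed gives
\begin{equation}\label{frame}
dW=-\Theta,\qquad \Theta=\left(1+2\varphi_zW-\frac q2W^2\right)dz-\frac\rho4W^2\,d\zbar.
\end{equation}
Equivalently, as $z$ varies, a point with fixed $W$-coordinate moves with velocity $\Theta\,\del_W$.

Let $\Ep(z,r)$ be the point $(0,h)$, $h=r/\sqrt\rho$, of the upper half space over the $W$-plane. It does not depend on the chart. By \eqref{killing} and \eqref{frame}, the differential of $\Ep$ has vertical part $dh+2h\Re(\varphi_zdz)=h\,dr/r$ and horizontal part $dz+h^2\left(\frac\rho4dz+\frac{\bar q}2d\zbar\right)$. So the hyperbolic metric pulls back to
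\begin{equation}\label{metric}
\frac{dr^2}{r^2}+\rho\left|\left(\frac1r+\frac r4\right)dz+\frac{r\bar q}{2\rho}\,d\zbar\right|^2.
\end{equation}
The surface $S_r=X\times\{r\}$ is thus obtained from the hyperbolic surface $X$ by stretching two orthogonal directions, independent of $r$, by the factors $\lambda_\pm=\frac1r+r\left(\frac14\pm\frac{|q|}{2\rho}\right)$. If $\|\Sigma\|_\infty\le3/2$ and $0<r<1$, then
\begin{equation}\label{stretch}
\frac1{2r}<\lambda_-\le\lambda_+<\frac2r \qquad\mbox{and}\qquad \frac{\del\lambda_\pm}{\del r}<0.
\end{equation}
Let $\E_r$ be $X\times(0,r)$ with the metric \eqref{metric}.

\begin{lemma}\label{embed}
If $\|\Sigma\|_\infty\le 3/2$, then $\E_1$ embeds isometrically in $M-\calC$, by a map that extends to the identity on $X$.
\end{lemma}

{\bf Proof:} In a chart $\Ep(z,r)=(z,r/\sqrt\rho)+O(r^2)$, so $\Ep$ embeds $\E_r$ for small $r$. Let $r_0\le1$ be maximal such that this extends to an isometric embedding $\iota\colon\E_{r_0}\to M-\calC$, and suppose that $r_0<1$. As $M$ is complete, $\iota$ extends continuously to $S_{r_0}$.

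By \eqref{stretch}, $S_{r_0}$ is strictly convex and curves away from $\E_{r_0}$. Hence every $p\in\E_{r_0}\cup S_{r_0}$ is the center of a small closed half-ball that lies in $\E_{r_0}$, except possibly for $p$ itself. The image of this half-ball gives a closed hemisphere of directions at $\iota(p)$, none of them along $\calC$. If $\iota(p)$ were on $\calC$, the center of the hemisphere would be more than $\pi/2$ from both poles, which is impossible. If two points had the same image, we would get two disjoint closed hemispheres in the round sphere, which is also impossible. So $\iota$ is injective on the compact set $X\times[0,r_0]$ and misses $\calC$. It therefore extends to an isometric embedding of a larger end, a contradiction. \eproof

\subsection{Closed forms on ends}
We write an $E$-valued 1-form on $X$ as
\begin{equation}\label{components}
\omega=\sum_{j=0}^2(\alpha_j\,dz+\beta_j\,d\zbar)\,W^j\del_W.
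\end{equation}
By the transformation rule for $W$, the coefficient $\alpha_0$ is a function, $\beta_0$ is a Beltrami differential and $\alpha_2$ is a quadratic differential.

\begin{lemma}\label{surface}
If $\omega$ is cohomologous to $\omega_\Phi$ on $X$, then
$$\|\Phi\|_2\le 2\|\alpha_2\|_2+\|\Sigma\|_\infty\left(\|\alpha_0\|_2+\|\beta_0\|_2\right).$$
\end{lemma}

{\bf Proof:} Write $\omega=\omega_\Phi+d\tau$ with $\tau=P\,\del_W$ and $P=a+bW+cW^2$. Here $a$ is a vector field on $X$, $b$ is a function and $c$ is a $(1,0)$-form. The flat connection is differentiation with $w$ fixed, so by \eqref{frame}
$$d\tau=\left(da+W\,db+W^2dc+P\,\frac{\del\Theta}{\del W}-\Theta\,\frac{\del P}{\del W}\right)\del_W.$$
Also $(w-z)^2\del_w=W^2\del_W$. Setting $\nabla a=\rho^{-1}(\rho a)_z$, we read off
$$\alpha_0=\nabla a-b,\qquad \beta_0=a_\zbar,\qquad \alpha_2=\frac\phi2+\rho\left(\frac c\rho\right)_z-\frac q2\,b.$$
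Since $\phi$ is holomorphic, Stokes' theorem gives $\int_X(c/\rho)_z\,\bar\phi=0$. Taking the inner product of $\alpha_2$ with $\phi$, we therefore get
$$\|\Phi\|_2\le2\|\alpha_2\|_2+\|\Sigma\|_\infty\|b\|_2.$$
To bound $b$, note that $(\nabla a)_\zbar=\rho^{-1}(\rho a_\zbar)_z+\rho a/2$. Integrating by parts,
\begin{equation}\label{bochner}
\int_X|\nabla a|^2\rho=-\int_X(\nabla a)_\zbar\,\rho\bar a=\int_X|a_\zbar|^2\rho-\frac12\int_X|a|^2\rho^2.
\end{equation}
Hence $\|\nabla a\|_2\le\|\beta_0\|_2$, and $\|b\|_2\le\|\alpha_0\|_2+\|\beta_0\|_2$. \eproof

The flat connection along the lines $\{z\}\times[0,1)$ identifies $E$ over each $S_r$ with $E$ over $X$. We can thus apply the lemma on every level surface.

\begin{prop}\label{end}
Assume that $\|\Sigma\|_\infty\le3/2$, and let $\omega$ be a closed $E$-valued 1-form on $\E_1$ in the class of $\omega_\Phi$. Then for all $r_1\le1$
$$\|\Phi\|_2^2\le\frac{18}{r_1^2}\int_{\E_{r_1}}|\omega|^2\,dV.$$
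\end{prop}

{\bf Proof:} Write the restriction of $\omega$ to $S_r$ as in \eqref{components}. By \eqref{stretch}, in the metric of $S_r$ we have
$$|\alpha\,dz+\beta\,d\zbar|^2\,dA\ \ge\ \frac{\lambda_-}{\lambda_+}\,2\left(|\alpha|^2+|\beta|^2\right)dx\,dy\ \ge\ \frac12\left(|\alpha|^2+|\beta|^2\right)dx\,dy.$$
Combining this with \eqref{norm}, where $h^2=r^2/\rho$, gives
$$\int_{S_r}|\omega|^2\,dA\ \ge\ r^{-2}\left(\|\alpha_0\|_2^2+\|\beta_0\|_2^2\right)+r^2\|\alpha_2\|_2^2.$$
By Lemma \ref{surface} and the Cauchy-Schwarz inequality, $\|\Phi\|_2^2\le9\left(\|\alpha_0\|_2^2+\|\beta_0\|_2^2+\|\alpha_2\|_2^2\right)$. As $r<1$, it follows that $\int_{S_r}|\omega|^2\,dA\ge r^2\|\Phi\|_2^2/9$. Now integrate over $(0,r_1)$ against $dr/r$. \eproof

\section{The Nehari bound for cone-manifolds}\label{nehari_sec}
For smooth manifolds with incompressible boundary, the hypothesis $\|\Sigma\|_\infty\le3/2$ of the last section is the theorem of Kraus and Nehari. We show that it holds for cone-manifolds as well.

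\begin{theorem}\label{nehari}
If $M$ is a conformally compact hyperbolic cone-manifold with incompressible boundary and all cone angles at most $2\pi$, then $\|\Sigma\|_\infty\le3/2$.
\end{theorem}

In this section components of angle $2\pi$ are regarded as smooth. We work in the universal cover $\tilde M$ of $M$, with the cone locus included and the boundary attached. Fix a boundary component $\Omega$ of $\tilde M$ and a point $z_0\in\Omega$. By incompressibility $\Omega$ is conformally a disk. Let $\zeta$ identify it with the unit disk, with $\zeta(z_0)=0$. Then $\xi=\zeta+1/\zeta$ identifies $\Omega$ with $\chat-[-2,2]$ and $z_0$ with $\infty$.

Choose a chart $(w,h)$ for $\tilde M$ at $z_0$ that sends $z_0$ to $\infty$ and is given on the boundary by
$$w=g(\xi)=\xi+\kappa/\xi+O(\xi^{-2}).$$
For some $R_0$, the chart contains the closed half-space $H=\{|w|^2+h^2\ge R_0^2\}$. The theorem will follow from the inequality $\Re\kappa\le0$.

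\subsection{The boundary seen from $z_0$}
If $M$ is smooth, $g$ extends to a univalent map of $\Omega$, and one works with the function $\log|g'|$. The next lemma provides a substitute.

\begin{lemma}\label{visual}
There is a continuous subharmonic function $u$ on $\CC-[-2,2]$ such that
\begin{enumerate}
\item $u=\log|g'|$ for large $|\xi|$;
\item $\int_{|\xi|<R}e^{2u}\le\pi R^2$ for large $R$.
\end{enumerate}
\end{lemma}

{\bf Proof:} For $w\in\CC$, let $\gamma_w$ be the geodesic that leaves $z_0$ along the vertical line over $w$. Let $V$ be the set of $w$ for which $\gamma_w$ misses the cone locus and ends at a point $f(w)$ of $\Omega-\{z_0\}$. Continuing the chart along $\gamma_w$ shows that $V$ is open and that $f$ is locally the inverse of a projective chart. In particular $f$ is holomorphic and $f'\neq0$. For $|w|>R_0$ we have $f=g^{-1}$. Define
$$u(\xi)=\sup\left\{-\log|f'(w)|\ :\ f(w)=\xi\right\}.$$

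We first express $u$ as a distance. Let $B$ be the horoball $\{h\ge T\}$ in $H$, where $T>R_0$. Let $B_\xi$ be the closed horoball at $\xi$ with Euclidean diameter $\epsilon$ in a projective chart whose derivative at $\xi$ is $1$. For $\xi$ in a given compact set, we take $T$ large and $\epsilon$ small, so that $B$ and $B_\xi$ lie in disjoint embedded half-spaces. If $f(w)=\xi$, then $B_\xi$ has diameter $\epsilon/|f'(w)|$ in the chart continued along $\gamma_w$. So the arc of $\gamma_w$ between its initial ray in $B$ and its terminal ray in $B_\xi$ has length $\log(T/\epsilon)+\log|f'(w)|$.

Conversely, consider paths from $B$ to $B_\xi$ of bounded length. They must leave both half-spaces, so their endpoints stay in a compact part of the interior of $\tilde M$, locally uniformly in $\xi$. Hence a shortest path exists, and its length is continuous in $\xi$. Because the cone angles are less than $2\pi$, this path misses the cone locus. It is orthogonal to both horospheres, so it is an arc of some $\gamma_w$ with $f(w)=\xi$. Therefore the supremum defining $u(\xi)$ is attained, and
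\begin{equation}\label{distance}
u(\xi)=\log(T/\epsilon)-d(B,B_\xi).
\end{equation}
In particular $u$ is finite and continuous.

Suppose that the supremum at $\xi_0$ is attained at $w_0$, and let $k$ be the local inverse of $f$ with $k(\xi_0)=w_0$. Then $u\ge\log|k'|$ near $\xi_0$, with equality at $\xi_0$. Since $\log|k'|$ is harmonic, $u$ satisfies the sub-mean value inequality at $\xi_0$. So $u$ is subharmonic.

For (1), let $w=g(\xi)$ with $|w|\ge2R_0$. Then $B_\xi$ lies in $H$, where it has diameter $\delta=\epsilon|g'(\xi)|$. The shortest path from $B$ to $B_\xi$ within $H$ is vertical and has length $\log(T/\delta)$. A path that leaves $H$ has length at least
$$d(B,\del H)+d(\del H,B_\xi)=\log\frac T{R_0}+\log\frac{|w|^2-R_0^2}{R_0\,\delta}>\log\frac T\delta.$$
So $d(B,B_\xi)=\log(T/\delta)$, and (1) follows from \eqref{distance}.

For (2), the change of variables formula gives
$$\int_{|\xi|<R}e^{2u}\le\int_{|\xi|<R}\ \sum_{f(w)=\xi}|f'(w)|^{-2}=\operatorname{area}\{w\in V:|f(w)|<R\}.$$
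For large $R$ the last set lies inside the curve $g(\{|\xi|=R\})$, because $f=g^{-1}$ outside that curve. Writing $g=\xi+\sum_{n\ge1}g_n\xi^{-n}$, the area enclosed by the curve is $\pi R^2-\pi\sum n|g_n|^2R^{-2n}\le\pi R^2$. \eproof

\subsection{The area theorem}
{\bf Proof of Theorem \ref{nehari}:} Write $\xi=x+iy$. By Lemma \ref{visual}(1),
$$u=-\Re(\kappa/\xi^2)+O(|\xi|^{-3}).$$
So the integral $I(y)=\int_\R u(x+iy)\,dx$ converges locally uniformly for $y\ne0$, and tends to $0$ as $|y|\to\infty$. The function $\xi\mapsto I(\Im\xi)$ is an integral of translates of $u$, so it is subharmonic off the real axis. That is, $I$ is convex on each of the two half-lines. A convex function on a half-line that tends to $0$ at infinity is non-negative, so $I\ge0$.

Let $R$ be large, $0<|y|<R$ and $m=\sqrt{R^2-y^2}$. We have $\int_{|x|>m}(x+iy)^{-2}dx=2m/R^2$. Using $e^{2u}-1\ge2u$ and $I(y)\ge0$, we get
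$$\int_{|x|<m}\left(e^{2u}-1\right)dx\ \ge\ -2\int_{|x|>m}u\,dx\ =\ \frac{4m}{R^2}\Re\kappa+O(R^{-2}),$$
uniformly in $y$. Integrating in $y$ and applying Lemma \ref{visual}(2),
$$0\ \ge\ \int_{|\xi|<R}\left(e^{2u}-1\right)\ \ge\ 2\pi\Re\kappa+O(R^{-1}).$$
Hence $\Re\kappa\le0$.

In the disk coordinate, the projective chart $1/w$ is $\zeta-(1+\kappa)\zeta^3+O(\zeta^4)$. Its Schwarzian derivative at $0$ is $-6(1+\kappa)$, which has real part at least $-6$. We were free to rotate $\zeta$, and this multiplies the Schwarzian by an arbitrary complex number of modulus one. So the Schwarzian has modulus at most $6$. The hyperbolic metric at $0$ is $4|d\zeta|^2$, so $|q|/\rho\le3/2$ at $z_0$. As $z_0$ was arbitrary, the theorem follows. \eproof

\section{Proof of Theorems \ref{inf} and \ref{drill}}
It remains to state the estimate on the cone deformation.

\begin{theorem}[Hodgson-Kerckhoff, Bromberg {\cite[Section 4]{Bro}}]\label{input}
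There is a universal constant $A$ with the following property. Let $M_t$ be the deformation of Theorem \ref{exists}, and for $t>0$ let $U_t$ be the neighborhood of radius $\sinh^{-1}\sqrt2$ of the cone locus. Then the derivative of the holonomy of $M_t$ is represented by a smooth closed $E$-valued 1-form $\omega_t$ on $M_t-\calC$ with
$$\int_{M_t-U_t}|\omega_t|^2\,dV\le A\,L_\calC.$$
\end{theorem}

The first inequality in the proof of \cite[Proposition 4.2]{Bro} bounds the integral by a universal multiple of $L_\calC(t)/t$, where $L_\calC(t)$ is the length of $\calC$ in $M_t$. The length estimate in the same section gives $L_\calC(t)/t\le L_\calC/\pi$. The proof in \cite{BB1} quotes the same result from \cite{Bro}; see Theorem 4.1 there.

\medskip

{\bf Proof of Theorem \ref{inf}:} Fix $t\in(0,2\pi]$. By Theorem \ref{nehari} we have $\|\Sigma_t\|_\infty\le3/2$, so by Lemma \ref{embed} the end $\E_1$ embeds in $M_t-\calC$. Let $r_1=e^{-\sinh^{-1}\sqrt2}=(\sqrt2+\sqrt3)^{-1}$. By \eqref{metric}, each point of $\E_{r_1}$ is at distance more than $\sinh^{-1}\sqrt2$ from the complement of $\E_1$. Hence $\E_{r_1}\subset M_t-U_t$.

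On $\E_1$, the forms $\omega_t$ and $\omega_{\Phi_t}$ both represent the derivative of the holonomy, so they are cohomologous. Proposition \ref{end} and Theorem \ref{input} now give
$$\|\Phi_t\|_2^2\le18\left(\sqrt2+\sqrt3\right)^2A\,L_\calC.$$
We can therefore take $c_{\rm drill}=14\sqrt A$. Since $\Sigma_t$ is continuous at $t=0$, the same bound holds for its difference quotients at that endpoint. \eproof

{\bf Proof of Theorem \ref{drill}:} The projective structures on $X$ form an affine space over the holomorphic quadratic differentials, and $\Phi$ is the difference between $\Sigma_{2\pi}$ and $\Sigma_0$. By Theorem \ref{inf},
$$\|\Phi\|_2\le\int_0^{2\pi}\|\Phi_t\|_2\,dt\le2\pi c_{\rm drill}\sqrt{L_\calC}.$$
\eproof

\end{document}
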